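\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\sH}{\#H}
\newcommand{\eps}{\varepsilon}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sampler}{\textnormal{\texttt{embedding-sampler}}}
\newcommand{\counter}{\textnormal{\texttt{subgraph-counter}}}

\title{Counting Arbitrary Subgraphs in Sublinear Time\\ Without a Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $m$ edges that can be accessed by degree, neighbor, pair, and edge-sample queries, and let $H$ be a fixed graph with fractional edge-cover number $\rho(H)$. Assadi, Kapralov, and Khanna [ITCS 2019] proved that the number $\sH$ of copies of $H$ in $G$ can be $(1\pm\eps)$-approximated in time $\frac{m^{\rho(H)}}{\sH}\cdot\mathrm{poly}(\log n,1/\eps)$. Earlier proofs either cut $H$ into odd cycles and stars, or guide a sampler by AGM bounds that are recomputed after every step.

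\medskip

We give a proof that does neither. We draw the vertices one at a time, each as a random endpoint of a random edge or as a random neighbor of an earlier vertex. This process depends on $H$ only through its number of vertices. On each edge of a copy of $H$ a degree cancels, so the probabilities with which the two endpoints are drawn have product $\Omega(1/m)$. By the definition of $\rho(H)$, the whole copy is then drawn with probability $\Omega(m^{-\rho(H)})$. One rejection coin and a Chernoff bound finish the proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much of a large graph must be inspected in order to estimate how often a small pattern occurs in it? This question arises in network analysis, where the patterns are called motifs, and in databases, where the count is the size of a join.

Formally, the input is a simple graph $G(V,E)$ with $n$ vertices and $m$ edges, a fixed graph $H(V_H,E_H)$, and $\eps\in(0,1)$. Let $\sH$ be the number of subgraphs of $G$ isomorphic to $H$. We want a $(1\pm\eps)$-approximation to $\sH$, that is, a number between $(1-\eps)\sH$ and $(1+\eps)\sH$. The algorithm sees $G$ through four kinds of queries:
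\begin{itemize}
  \item \textbf{Degree query $v$:} returns the degree $d(v)$.
  \item \textbf{Neighbor query $(v,i)$:} returns entry $i$ of the adjacency list of $v$.
  \item \textbf{Pair query $(u,v)$:} tells whether $u$ and $v$ are adjacent.
  \item \textbf{Edge-sample query:} returns an independent uniformly random edge.
\end{itemize}

\subsection{Our Contributions}\label{sec:results}

We give a short proof of the main theorem of Assadi, Kapralov, and Khanna~\cite{AKK}. The notation $O^*(\cdot)$ hides polynomials in $\log n$ and $1/\eps$ and constants depending on $H$. The fractional edge-cover number $\rho(H)$ is defined in Section~\ref{sec:cover}.

\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]
\begin{theorem}[{\cite[Theorem~1]{AKK}}]\label{thm:main}
Given $H$, $\eps\in(0,1)$, and access to $G$ by the four queries above, a randomized algorithm can compute a $(1\pm\eps)$-approximation to $\sH$ with high probability, at a cost of
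\[
O^*\Big(\min\Big\{m,\frac{m^{\rho(H)}}{\sH}\Big\}\Big)\text{ queries}
\qquad\text{and}\qquad
O^*\Big(\frac{m^{\rho(H)}}{\sH}\Big)\text{ time.}
\]
\end{theorem}
\end{mdframed}

The cost bounds hold both with high probability and in expectation, and no prior estimate of $\sH$ is needed. If $\sH=0$, the denominators are read as $1$. Like the algorithms in~\cite[Theorem~2]{AKK} and~\cite{FGP}, ours is told $m$. Appendix~\ref{app:m} shows that no algorithm can meet these bounds for every $H$ without some information about $m$. The only outside result we use is the Chernoff bound.

\paragraph{Comparison with Proofs by Decomposition.}
The proof in~\cite{AKK} first shows, by half-integrality and rounding, that some optimal fractional edge-cover is supported on disjoint odd cycles and stars. It builds a sampler for each kind of piece, nests the samplers in a random tree, and bounds the variance by induction using the AGM bound~\cite{AGM}. Fichtenberger, Gao, and Peng~\cite{FGP} removed the tree and the variance calculation by sampling all copies with equal probability, from which counting follows (see also~\cite{FP}). Theirs is the simplest earlier argument written for this query model that we know. It still needs the decomposition, two samplers, an ordering of $V$ by degree, canonical forms for the pieces, and separate treatment of low and high degrees. Our proof has none of these steps.

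\paragraph{Comparison with Join Sampling.}
The work closest to ours is the degree-based rejection sampling of Kim, Ha, Fletcher, and Han~\cite{KHFH}, extended by Wang and Tao~\cite{WT}. It handles general joins, and its specialization to graphs is another route to Theorem~\ref{thm:main}. The idea of drawing one value at a time from a randomly chosen source is already in these papers. In the formulation of~\cite{WT}, each draw is followed by two tests. The first discards the value unless it came from the source where its relative degree is largest, with a rule for ties. The second is a coin whose bias involves the output-size bounds of the residual joins before and after the draw. One proves that each bias is at most $1$, by an inequality related to our Lemma~\ref{lem:product}, and that the biases telescope.

We show that for subgraph counting both tests can be dropped, together with the residual joins and their bounds. The unguided process already finds each copy with probability $\Omega(m^{-\rho(H)})$, and this can be checked one edge at a time by inequality~\eqref{eq:edge}. This observation is our contribution. We do not improve the bounds of Theorem~\ref{thm:main}, and our constant depending on $H$ is larger than that of~\cite{FGP}.

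\subsection{Main Ideas in Our Algorithm}\label{sec:ideas}

Consider an edge $\{u,v\}$ of $G$. A random endpoint of a random edge equals $u$ with probability $d(u)/2m$. A random neighbor of $u$ equals $v$ with probability $1/d(u)$. Either number may be tiny, but their product is always $1/2m$.

Now draw a sequence of vertices, and at each step choose at random between a new endpoint and a neighbor of one of the earlier vertices. Up to a constant factor, a vertex is then at least as likely as under \emph{each} of these options. So the calculation above applies to all edges of a copy of $H$ at once.

For example, fix a triangle and let $p_1,p_2,p_3$ be the conditional probabilities of drawing its vertices in turn. Each of $p_1p_2$, $p_1p_3$, and $p_2p_3$ is $\Omega(1/m)$, and hence
\[
p_1p_2p_3=(p_1p_2)^{1/2}(p_1p_3)^{1/2}(p_2p_3)^{1/2}=\Omega(m^{-3/2}).
\]
For general $H$, the weights of a fractional edge-cover replace the exponents $1/2$. The probability of the drawn sequence can be computed with $O(1)$ queries, so a single coin at the end makes all copies equally likely. The rate of success then reveals $\sH$.

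\subsection{Further Related Work}\label{sec:related}

Theorem~\ref{thm:main} was preceded by sublinear algorithms for triangles~\cite{ELRS}, cliques~\cite{ERS}, and stars~\cite{ABG}. Biswas, Eden, and Rubinfeld~\cite{BER} refined its bound using the counts of the pieces of the decomposition. The join samplers of Deng, Lu, and Tao~\cite{DLT} and of Capelli, Irwin, and Salvati~\cite{CIS} split the domain recursively according to AGM bounds. They rely on an index that counts the tuples in a range of values, which the four queries do not provide.

Our remaining tools are also borrowed. Both ways of drawing a vertex appear in~\cite{AKK}, and~\cite{FGP} chooses between them by a degree threshold in order to close an odd cycle. Weighting a sample by its probability under a mixture is the balance heuristic of Veach and Guibas~\cite{VG}. Bressan's graphlet sampler~\cite{Bressan} also grows a sample, computes its probability, and rejects once. Stopping after a fixed number of successes is classical; see Dagum, Karp, Luby, and Ross~\cite{DKLR}. Limiting the queries by continuing on a stored copy of $G$ follows~\cite{FGP}.

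\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Write $[t]=\{1,\dots,t\}$ and identify $V_H$ with $[k]$ in any order. An \emph{embedding} of $H$ is a tuple $(v_1,\dots,v_k)$ of distinct vertices of $G$ such that $\{v_a,v_b\}\in E$ whenever $\{a,b\}\in E_H$. Each copy of $H$ arises from exactly $\aut(H)$ embeddings, where $\aut(H)$ is the number of automorphisms of $H$. ``With high probability'' means with probability $1-O(n^{-c})$, for any constant $c\ge1$ fixed in advance.

We use the Chernoff bound in the following form.

\begin{proposition}[{cf.~\cite[Chapter~1]{DP}}]\label{prop:chernoff}
Let $S$ be a sum of independent $\{0,1\}$-valued random variables, let $0\le L\le\Ex[S]\le U$, and let $\eps\in(0,1)$. Then
\[
\Pr\big(S\ge(1+\eps)U\big)\le e^{-\eps^2U/3}
\qquad\text{and}\qquad
\Pr\big(S\le(1-\eps)L\big)\le e^{-\eps^2L/2}.
\]
\end{proposition}

\paragraph{Assumptions on the Input and the Model.}
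The graph $H$ has constant size. It has no isolated vertex, since otherwise $\rho(H)$ is undefined. The algorithm knows $n$ and $m\ge1$. Queries take unit time, as do arithmetic on $O(\log n)$-bit integers and drawing a uniform element from a range of such integers.

\section{A Product Inequality Using Fractional Edge-Covers}\label{sec:cover}

\begin{definition}[Fractional Edge-Cover Number]
A fractional edge-cover of $H$ gives each edge $e\in E_H$ a weight $x_e\in[0,1]$ so that $\sum_{e\ni a}x_e\ge1$ for every vertex $a$. The least possible total weight $\sum_e x_e$ is denoted by $\rho(H)$.
\end{definition}

We need one fact about $\rho(H)$. It is weak linear programming duality, written multiplicatively.

\begin{lemma}\label{lem:product}
Let $p_1,\dots,p_k\in(0,1]$ and $\lambda>0$. If $p_ap_b\ge\lambda$ for every $\{a,b\}\in E_H$, then $p_1\cdots p_k\ge\lambda^{\rho(H)}$.
\end{lemma}
\begin{proof}
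Let $x$ be a fractional edge-cover of total weight $\rho(H)$. Since $p_a\le1$ and $\sum_{e\ni a}x_e\ge1$,
\[
\prod_{a\in[k]}p_a\;\ge\;\prod_{a\in[k]}p_a^{\sum_{e\ni a}x_e}
\;=\;\prod_{e=\{a,b\}\in E_H}(p_ap_b)^{x_e}\;\ge\;\lambda^{\rho(H)}.\qedhere
\]
\end{proof}

\section{A Sublinear-Time Algorithm for Counting Copies of $H$}\label{sec:alg}

We first give a constant-time trial whose success probability is a known multiple of $\sH$. We then estimate this probability by repetition.

\subsection{A Uniform Sampler for Embeddings}\label{sec:sampler}

Let $M:=\lceil(2k^2m)^{\rho(H)}\rceil=O(m^{\rho(H)})$.

\begin{mdframed}[nobreak=true]
$\sampler(G,H)$.
\begin{enumerate}
  \item\label{step:draw} For $b=1,\dots,k$, pick $a\in[b]$ uniformly at random.
  \begin{itemize}
    \item If $a=b$, let $v_b$ be a uniformly random endpoint of a uniformly random edge.
    \item If $a<b$, let $v_b$ be a uniformly random neighbor of $v_a$.
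  \end{itemize}
  \item\label{step:check} If $(v_1,\dots,v_k)$ is not an embedding of $H$, fail.
  \item\label{step:coin} Return $(v_1,\dots,v_k)$ with probability $1/(Mp_1\cdots p_k)$, and fail otherwise, where
  \begin{equation}\label{eq:p}
    p_b:=\frac1b\Bigg(\frac{d(v_b)}{2m}+\sum_{a<b:\ \{v_a,v_b\}\in E}\frac{1}{d(v_a)}\Bigg).
  \end{equation}
\end{enumerate}
\end{mdframed}

Every drawn vertex lies on an edge, so it has a neighbor and Step~\ref{step:draw} is well defined. A random neighbor costs one degree query and one neighbor query. Steps~\ref{step:check} and~\ref{step:coin} need only the degrees of the $k$ vertices and the adjacencies among them, and the bias of the coin is a ratio of $O(\log n)$-bit integers. A call therefore takes $O(k^2)=O(1)$ queries and time.

\begin{lemma}\label{lem:sampler}
The bias in Step~\ref{step:coin} is at most $1$, and $\sampler$ returns each embedding of $H$ with probability exactly $1/M$.
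\end{lemma}
\begin{proof}
Fix an embedding $(v_1,\dots,v_k)$. Averaging over the $b$ choices of $a$ shows that $p_b$ is the probability that iteration $b$ draws $v_b$, given that the earlier iterations drew $v_1,\dots,v_{b-1}$. Hence $p_b\in(0,1]$, and Step~\ref{step:draw} draws the embedding with probability $p_1\cdots p_k$.

Let $\{a,b\}\in E_H$ with $a<b$, so that $\{v_a,v_b\}\in E$. Keeping one term of~\eqref{eq:p} for $p_a$ and one for $p_b$ gives
\begin{equation}\label{eq:edge}
p_a\,p_b\;\ge\;\frac{d(v_a)}{2km}\cdot\frac{1}{k\,d(v_a)}\;=\;\frac{1}{2k^2m}.
\end{equation}
By Lemma~\ref{lem:product}, $p_1\cdots p_k\ge1/M$. So the bias is at most $1$, and the embedding is returned with probability $p_1\cdots p_k/(Mp_1\cdots p_k)=1/M$.
\end{proof}

Summing over the embeddings, a call succeeds with probability
\begin{equation}\label{eq:mu}
\mu:=\frac{\aut(H)\cdot\sH}{M}.
\end{equation}

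\begin{remark}
Two known results follow at once. Since $\mu\le1$, we have $\sH=O(m^{\rho(H)})$, which is the AGM bound for graphs, due to Alon~\cite{Alon}. Also, if $\sH>0$, the first successful call gives an exactly uniform copy of $H$ in expected time $O(m^{\rho(H)}/\sH)$, as in~\cite{FGP}.
\end{remark}

\subsection{An Algorithm for Estimating $\sH$}\label{sec:count}

We may assume $\eps\le1/2$. The algorithm has a parameter $h$ with $1\le h\le\max\{1,\sH\}$, which serves only to set a time limit. The choice $h=1$ is always valid. Put
\[
\delta:=n^{-c},\qquad r:=\lceil6\eps^{-2}\ln(2/\delta)\rceil,\qquad B:=\lceil m\ln(m/\delta)\rceil.
\]

\begin{mdframed}[nobreak=true]
$\counter(G,H,\eps,h)$.
\begin{enumerate}
  \item Call $\sampler(G,H)$ independently until $r$ calls have succeeded. If this takes $T$ calls, output
  \[
  Z:=\frac{rM}{\aut(H)\cdot T}.
  \]
  \item \emph{Time limit.} If $\lceil2rM/h\rceil$ calls give fewer than $r$ successes, stop and output $0$.
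  \item \emph{Query limit.} If the algorithm is still running after $B$ calls, make $B$ edge-sample queries. If they reveal all $m$ edges, store these and answer all later queries from the stored copy. Otherwise stop and output $0$.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:count}
With probability at least $1-2\delta$, $\counter$ outputs a $(1\pm\eps)$-approximation to $\sH$. It uses $O(\min\{N,m\log n\})$ queries and $O(N\log n)$ time, where $N$ is the number of calls it makes. We always have $N=O\big(\frac{m^{\rho(H)}}{h}\cdot\frac{\log n}{\eps^2}\big)$. If $\sH>0$, then
\[
N=O\Big(\frac{m^{\rho(H)}}{\sH}\cdot\frac{\log n}{\eps^2}\Big)
\]
both in expectation and with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
The time limit gives the first bound on $N$. If $\sH=0$, no call succeeds and the output is $0$, which is correct.

\emph{Accuracy.} Let $\sH>0$ and ignore both limits for now. Let $S_t$ be the number of successes among the first $t$ calls of an infinite sequence, so that $\Ex[S_t]=\mu t$. Put
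\[
t_-:=\frac{r}{(1+\eps)\mu},\qquad t_+:=\frac{r}{(1-\eps)\mu}.
\]
By~\eqref{eq:mu}, $Z=\sH\cdot r/(\mu T)$, so $Z$ is a $(1\pm\eps)$-approximation exactly when $t_-\le T\le t_+$. Proposition~\ref{prop:chernoff}, first with $U=r/(1+\eps)$ and then with $L=r/(1-\eps)$, gives
\begin{align*}
\Pr(T<t_-)&\le\Pr\big(S_{\lfloor t_-\rfloor}\ge r\big)\le e^{-\eps^2r/6}\le\delta/2,\\
\Pr(T>t_+)&\le\Pr\big(S_{\lceil t_+\rceil}\le r\big)\le e^{-\eps^2r/2}\le\delta/2.
\end{align*}

\emph{The two limits.} We have $t_+\le2r/\mu\le2rM/\sH\le2rM/h$, so the time limit has no effect when $T\le t_+$. The $B$ edge samples miss some edge with probability at most $m(1-1/m)^B\le\delta$. If they miss none, calls on the stored copy have the same distribution as calls on $G$. The total error probability is thus at most $2\delta$. The limits can only shorten the run, so $N\le T$. The last bound on $N$ now follows from $\Pr(T>2r/\mu)\le\delta$ and $\Ex[T]=r/\mu$.

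\emph{Cost.} The following applies whether or not $\sH=0$. At most $\min\{N,B\}$ calls query $G$, and the $B$ extra samples are taken only if $N\ge B$. This makes $O(\min\{N,B\})$ queries, and $B=O(m\log n)$. Sorting the sampled edges in both orientations and removing duplicates takes $O(B\log n)\le O(N\log n)$ time. After that, each of the four queries can be answered in $O(\log n)$ time by binary search. Finally, $\aut(H)$ and the rational number $\rho(H)$ depend only on $H$, and $M$ is found once by binary search in $O(\log n)$ time.
\end{proof}

Taking $h=1$ in Theorem~\ref{thm:count} proves Theorem~\ref{thm:main}. If a larger lower bound $h$ on $\sH$ is known, the bounds of Theorem~\ref{thm:main} also hold in the worst case with $h$ in place of $\sH$.

\subsection{Extension to Edge-Colored Graphs}\label{sec:colors}

To model joins of binary relations, \cite{AKK} also treats graphs $G$ and $H$ with colored edges. Queries reveal the colors of the edges they find, and the goal is to estimate the number $\sH_c$ of copies with matching colors. For this variant, let Step~\ref{step:check} of the sampler also check the colors, let $\aut(H)$ count the color-preserving automorphisms, and keep the colors in the stored copy. The probabilities~\eqref{eq:p} do not change, so each color-preserving embedding is returned with probability $1/M$. Theorems~\ref{thm:main} and~\ref{thm:count} follow with $\sH_c$ in place of $\sH$.

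\appendix

\section{Why the Number of Edges Is Part of the Input}\label{app:m}

This appendix concerns the statement of Theorem~\ref{thm:main} and is not used in its proof. When $H$ is a single edge, $\rho(H)=1$ and $\sH=m$, so the theorem allows only $O^*(1)$ queries. A standard birthday argument shows that this is too few if nothing is known about $m$. See~\cite{BCS,FS} for finer bounds of this kind.

\begin{proposition}
Suppose an algorithm is given $n$ but not $m$. If on every graph, with probability at least $2/3$, it outputs a $(1\pm\frac12)$-approximation to $m$ within $q$ queries, then $q=\Omega(n^{1/4})$.
\end{proposition}
\begin{proof}
Let $n$ be large, put $t=\lfloor\sqrt n\rfloor$, and assume $q\le t$. Stop the algorithm after $q$ queries. Let $G$ be a uniformly random matching with $s$ edges on $[n]$, where $s=t$ or $s=4t$. No output is correct for both values of $s$.

Call a vertex \emph{seen} once it has appeared in a query or an answer. Consider an ideal oracle that does not depend on $s$. It declares isolated every unseen vertex named in a query, it answers each edge-sample query by matching a uniformly random pair of unseen vertices, and it stays consistent with its earlier answers.

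As long as the true oracle has agreed with the ideal one, the unrevealed edges of $G$ form a uniformly random matching on the unseen vertices, of which there are at least $n-2q$. The next answers can therefore be coupled to agree unless the query names an unseen matched vertex or samples an edge already revealed. This has probability at most $4s/(n-2q)+q/s=O(q/t)$. Summing over the $q$ queries, the output distributions for $s=t$ and $s=4t$ are within total variation distance $O(q^2/t)$. Correctness requires distance at least $1/3$, so $q=\Omega(\sqrt t)$.
\end{proof}

\end{document}
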